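\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GapL}{\mathrm{GapL}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tp}{^{\mathsf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the classical simulation of space-bounded\\
quantum processes with algebraic amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Watrous on the long-term behavior of
repeatedly measured quantum systems. The theorem concerns systems of
polynomial dimension whose amplitudes lie in a fixed number field and are
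specified by GapL functions. It says that one can decide in PL whether the
probability of eventual acceptance exceeds a given algebraic cut-point, with no
assumption on the running time or the error. The proof has two steps.
\begin{itemize}
\item The probability exceeds the cut-point exactly when a certain polynomial,
built from determinants of integer matrices, has a positive leading
coefficient.
\item That coefficient has the same sign as a single integer, a field trace,
which is a GapL function of the input.
\end{itemize}
We need neither Newton's method, nor a bound on the eigenvalues of the process,
nor a perturbation analysis of rational functions.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

This paper concerns the space that a classical machine needs in order to
predict the outcome of a quantum process that may run forever. The process
applies one quantum operation again and again, and each application emits a
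classical symbol. We ask whether the first nonzero symbol is a~1 with
probability greater than a fixed cut-point. Watrous~\cite{Watrous99b} proved
that this question is in PL when the dimension is polynomial and the amplitudes
are suitably specified algebraic numbers. Our contribution is a simpler proof
of his theorem, which is stated in full in Section~\ref{sec:main} once the
definitions are in place.

The classical ancestors of the theorem are the results of Borodin, Cook, and
Pippenger~\cite{BorodinCP83}, Jung~\cite{Jung85}, and Allender and
Ogihara~\cite{AllenderO96}, which analyze space-bounded probabilistic machines
through determinants. Watrous first carried this method over to quantum
machines with rational amplitudes and restricted
measurements~\cite{Watrous99a}, and then to the general
case~\cite{Watrous99b,Watrous03}. Later work on quantum logspace, such
as~\cite{FeffermanR21,LeGallNY21}, quotes the result, and we know of no later
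independent proof.

The argument in~\cite{Watrous99b}, which is the version we compare with, bounds
the eigenvalues of the process in order to write the acceptance probability as
a limit, as $z\uparrow1$, of a quotient of determinants. It approximates an
algebraic number by a recursive GapL implementation of Newton's method. It then
combines a separation bound of Mahler with an error analysis for quotients of
bivariate polynomials, to show that the algebraic number and the limit can be
approximated together. Finally it shifts the threshold to deal with ties.
Today the Newton step can be replaced by Je\v{r}\'abek's theorem that roots of
constant-degree polynomials can be approximated in uniform
$\mathrm{TC}^0$~\cite{Jerabek12}; Ben Daniel~\cite{BenDaniel26} uses that
theorem to find signs in a simulation of time-bounded quantum machines. This
substitution leaves the other steps in place.

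Our proof keeps the determinants and the variable $z$, but never computes the
limit. Probabilities are nonnegative, so the limit is approached from below,
and it is enough to know the eventual sign of a polynomial $f$. We write the
quantum operation as an integer matrix, so the amplitudes never have to be
approximated inside a determinant. The eventual sign of $f$ is then the sign of
the integer
\[
\Tr\bigl(\theta^m f(2^m)\bigr),
\]
where $\theta$ is a fixed algebraic integer that dominates its conjugates and
$m$ is polynomial in the input length. Checking this takes one short estimate,
in which Mahler's bound is replaced by the fact that a nonzero integer has
absolute value at least~1. We use no lemma of~\cite{Watrous99b} and no
root-finding theorem. From complexity theory we take only the standard facts
about integer-valued functions in Section~\ref{sec:gapl}, which the original
proof also assumes.

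The individual ingredients are old. Examining the sign of a rational function
for discount factors close to~1 goes back at least to
Blackwell~\cite{Blackwell62}. Representing algebraic amplitudes by their
coordinates in a number field is standard
(see~\cite{AdlemanDH97,BenDaniel26}). Isolating a dominant root with a linear
recurrence is Bernoulli's method, familiar also from the traces of powers of
Pisot numbers. Our choice of $\theta$ is the shift used in inverse iteration,
and the lower bound from the norm is Liouville's argument. Replacing weights by
integers while preserving the signs of all small integer combinations is in the
spirit of Frank and Tardos~\cite{FrankT87}. What we add is the way these ideas
are combined.


\section{Selective quantum processes}
\label{sec:processes}

We follow the definitions of~\cite{Watrous99b}. A state of a quantum system is
a \emph{density matrix}, that is, a positive semidefinite complex matrix of
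trace~1. A \emph{selective quantum operation} is a finite family $\{A_{i,j}\}$
of square complex matrices with $\sum_{i,j}A_{i,j}^\dagger A_{i,j}=I$. For each
value $i=0,1,\ldots$ of the first index, put
\[
F_i(X)=\sum_j A_{i,j}XA_{i,j}^\dagger .
\]
Applied to a state $\rho$, the operation emits the symbol $i$ with probability
$\tr F_i(\rho)$, and in that event the new state is $F_i(\rho)/\tr F_i(\rho)$.

Start in a state $\rho$ and apply the operation repeatedly. The sequence
$R_1,R_2,\ldots$ of emitted symbols is the \emph{selective quantum process}
induced by $\{A_{i,j}\}$ and $\rho$. The process \emph{accepts} if
$R_1=\cdots=R_t=0$ and $R_{t+1}=1$ for some $t\geq0$. Let $\pi_t$ be the
probability that this happens for a given $t$. The normalizing factors cancel
when the conditional probabilities are multiplied, so
\begin{equation}
\label{eq:pi}
\pi_t=\tr F_1\bigl(F_0^{\,t}(\rho)\bigr).
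\end{equation}
These are probabilities of disjoint events. Hence the series
\[
P(z)=\sum_{t\geq0}\pi_t z^{t+1}
\]
converges for $|z|\leq1$, and $P(1)$ is the probability of acceptance.
Moreover $P$ is nondecreasing on $[0,1]$, and $P(z)\to P(1)$ as $z\uparrow1$ by
monotone convergence.


\section{Background on GapL and PL}
\label{sec:gapl}

The class PL consists of the languages recognized with cut-point $1/2$ by
logspace probabilistic Turing machines that flip fair coins. We will reach it
through the following class of functions.

\begin{definition}
A function $f:\Sigma^*\to\Z$ belongs to $\GapL$ if some nondeterministic
logspace machine, halting on every path, has on each input $x$ exactly $f(x)$
more accepting paths than rejecting paths.
\end{definition}

Such a machine runs in polynomial time, so $|f(x)|\leq2^{\mathrm{poly}(|x|)}$.
We say that an integer, vector, or matrix depending on $x$ is \emph{given by
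GapL} if its entries are GapL functions of $x$ and of their indices. We rely on
three known theorems.

\begin{theorem}[\cite{AllenderO96}]
\label{thm:PL}
If $G\in\GapL$, then $\{x : G(x)>0\}\in\PL$.
\end{theorem}

\begin{theorem}[\cite{AllenderO96}]
\label{thm:closure}
$\GapL$ contains the integer functions computable in logspace. It is closed
under logspace transformations of the input, definition by cases with a
logspace condition, and addition, subtraction, and multiplication. If
$f\in\GapL$ and $N$ is an integer polynomial, then
$\sum_{i=0}^{N(|x|)}f(x,i)$ and $\prod_{i=0}^{N(|x|)}f(x,i)$ are $\GapL$
functions of $x$.
\end{theorem}

\begin{theorem}[see \cite{AllenderAM03}]
\label{thm:det}
Let $N$ be an integer polynomial that is positive on the nonnegative integers.
If an $N(|x|)\times N(|x|)$ integer matrix is given by $\GapL$, then its
determinant is a $\GapL$ function of $x$.
\end{theorem}


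\section{The main theorem and its applications}
\label{sec:main}

The following is the main theorem of~\cite{Watrous99b}.

\begin{theorem}[Watrous]
\label{thm:main}
Fix algebraic numbers $\alpha_1,\ldots,\alpha_k$, a real algebraic number
$\beta\in[0,1]$, and integer polynomials $p$ and $q$ that are positive on the
nonnegative integers. For $1\leq l\leq k$ fix $a_l,b_l,c_l,d_l\in\GapL$, where
$b_l$ and $d_l$ never vanish. Suppose that for every $x\in\Sigma^*$ the
$p(|x|)\times p(|x|)$ matrices with entries
\[
A_{x,i,j}[i',j']=\sum_{l=1}^k\frac{a_l(x,i,j,i',j')}{b_l(x,i,j,i',j')}\,\alpha_l
\qquad\bigl(0\leq i\leq q(|x|),\ 1\leq j\leq q(|x|)\bigr)
\]
form a selective quantum operation, and that the $p(|x|)\times p(|x|)$ matrix
with entries
\[
\rho_x[i',j']=\sum_{l=1}^k\frac{c_l(x,i',j')}{d_l(x,i',j')}\,\alpha_l
\]
is a density matrix. Then the set of all $x$ for which the induced process
accepts with probability greater than $\beta$ is in $\PL$.
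\end{theorem}

Watrous applies the theorem, with padding, to any space-constructible bound
$s(n)=\Omega(\log n)$. He shows that ordinary unbounded-error probabilistic
machines in space $O(s)$ can simulate space-$O(s)$ uniform quantum circuits on
$s$ qubits with algebraic gates and measurements, space-$s$ quantum Turing
machines with algebraic amplitudes and no time limit, and space-$s$
probabilistic machines with algebraic probabilities and cut-point. By
\cite{BorodinCP83}, deterministic space $O(s^2)$ then suffices in each case.
These reductions use only the statement of the theorem, and we refer
to~\cite{Watrous99b,Watrous03} for them.


\section{Proof of the main theorem}
\label{sec:proof}

For orientation, consider an absorbing Markov chain with rational transition
probabilities. Cramer's rule expresses $P(z)-\beta$ as a quotient of two
polynomials, and both may vanish at $z=1$. But $P$ is nondecreasing, so
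$P(1)>\beta$ exactly when $P(z)>\beta$ for all $z<1$ close enough to~1. Put
$z=y/(y+1)$ and multiply by the square of the denominator. The question is now
whether a polynomial in $y$ has a positive leading coefficient. When its
coefficients are integers, one large value of $y$ settles this.

In general the polynomial will be a combination of integer polynomials with
fixed real algebraic weights. Section~\ref{sec:signs} finds the sign of the
leading coefficient of any such combination. Section~\ref{sec:matrices}
constructs the polynomial, and Section~\ref{sec:finish} puts the two together.


\subsection{Signs of algebraic numbers}
\label{sec:signs}

We use the following textbook facts~\cite{Marcus77}. Every algebraic number has
a positive integer multiple that is an algebraic integer. A ring generated by
finitely many algebraic integers consists of algebraic integers and has a
finite $\Z$-basis. A number field $K$ of degree $e$ has the form $\Q(\alpha)$
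and has $e$ embeddings $\sigma$ into $\mathbb{C}$, for which the numbers
$\sigma(\alpha)$ are distinct. If $\kappa\in K$ is an algebraic integer, then
$\prod_\sigma(X-\sigma(\kappa))\in\Z[X]$. In particular the trace
$\Tr(\kappa)=\sum_\sigma\sigma(\kappa)$ and the norm
$\prod_\sigma\sigma(\kappa)$ are integers.

Write $\|f\|$ for the sum of the absolute values of the coefficients of a
polynomial $f$. Signs take values in $\{-1,0,1\}$, and the leading coefficient
of the zero polynomial is~$0$.

\begin{theorem}
\label{thm:sign}
For any real algebraic numbers $\gamma_0,\ldots,\gamma_r$ there are
$g_0,\ldots,g_r\in\GapL$ and a positive integer $C$ with the following
property. Let $n\geq1$ and $m=Cn$, and let $f_0,\ldots,f_r\in\Z[y]$ satisfy
$\|f_l\|\leq2^n$. Then the integer
\[
S=\sum_{l=0}^r g_l(1^m)\,f_l(2^m)
\]
has the same sign as the leading coefficient of $f=\sum_{l=0}^r\gamma_lf_l$.
\end{theorem}

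\begin{proof}
After multiplying the $\gamma_l$ by a common positive integer, we may assume
that they are algebraic integers. Let $K=\Q(\alpha)\subseteq\mathbb{R}$ be the
field they generate, and let $e$ be its degree. If a rational number
$a<\alpha$ is close enough to $\alpha$, then
$|\sigma(\alpha)-a|\geq2(\alpha-a)$ for every embedding
$\sigma\neq\mathrm{id}$. Let $\theta$ be a positive integer multiple of
$1/(\alpha-a)$ that is an algebraic integer. Then
\begin{equation}
\label{eq:dominant}
\theta>0\qquad\text{and}\qquad
|\sigma(\theta)|\leq\theta/2\quad\text{for all }\sigma\neq\mathrm{id}.
\end{equation}
Define
\[
g_l(1^t)=\Tr(\theta^t\gamma_l)\in\Z .
\]

Since $\theta$ is a root of a monic integer polynomial, the sequence
$g_l(1^0),g_l(1^1),\ldots$ obeys a fixed linear recurrence with integer
coefficients. Its first $t+1$ terms therefore solve a lower triangular integer
system with unit diagonal, made up of the initial conditions and the instances
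of the recurrence. The entries of this system are computable in logspace from
$1^t$. By Cramer's rule and Theorem~\ref{thm:det}, $g_l\in\GapL$.

Fix a positive integer $c$ with $\sum_{\sigma,l}|\sigma(\gamma_l)|\leq2^{c-1}$,
and set $C=ce+1$. By linearity $S=\Tr(\theta^mf(2^m))$, so $S=0$ if $f=0$.
Otherwise write $f=\sum_{j=0}^{\delta}\kappa_jy^j$ with $\kappa_\delta\neq0$.
The $\kappa_j$ are algebraic integers in $K$, and
\[
\sum_{\sigma,j}|\sigma(\kappa_j)|\leq2^{n}\,2^{c-1}\leq2^{cn}.
\]
The norm of $\kappa_\delta$ is a nonzero integer, so
$|\kappa_\delta|\geq2^{-c(e-1)n}$. Now expand the trace:
\[
\frac{S}{\theta^m\,2^{m\delta}}
=\sum_{\sigma}\sum_{j=0}^{\delta}\sigma(\kappa_j)
\left(\frac{\sigma(\theta)}{\theta}\right)^{m}2^{-m(\delta-j)} .
\]
The term with $\sigma=\mathrm{id}$ and $j=\delta$ is $\kappa_\delta$. By
\eqref{eq:dominant}, every other term has absolute value at most
$2^{-m}|\sigma(\kappa_j)|$. Together the other terms contribute at most
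\[
2^{-m}\,2^{cn}=2^{-c(e-1)n-n}<|\kappa_\delta|
\]
in absolute value. Hence $S$ has the sign of $\kappa_\delta$.
\end{proof}


\subsection{Quantum processes and integer matrices}
\label{sec:matrices}

From here on we assume the hypotheses of Theorem~\ref{thm:main}. We omit the
subscript $x$, write $p$ for $p(|x|)$, and use $F_i$, $\pi_t$, and $P$ as in
Section~\ref{sec:processes}. The first lemma describes the process by an
integer matrix, so that irrational numbers enter only when the result is read
out.

\begin{lemma}
\label{lem:matrix}
There are real algebraic numbers $\gamma_1,\ldots,\gamma_r$, independent of
$x$, for which the following holds with $N=rp^2$. There are a positive integer
$h$, a matrix $T\in\Z^{N\times N}$, and vectors $v,w_1,\ldots,w_r\in\Z^N$, all
given by $\GapL$, such that
\[
h^{t+2}\,\pi_t=\sum_{l=1}^r\gamma_l\,w_l\tp T^tv\qquad\text{for all }t\geq0.
\]
\end{lemma}

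\begin{proof}
Fix a positive integer $s$ such that $s\alpha_1,\ldots,s\alpha_k$ are algebraic
integers. Let $\mathcal{O}$ be the ring generated by $1$, these numbers, and
their complex conjugates, and fix a $\Z$-basis $\omega_1,\ldots,\omega_r$ of
$\mathcal{O}$. Say that an $\mathcal{O}$-valued function is given by GapL if
its $r$ coordinates are. In coordinates, complex conjugation is a fixed integer
linear map and multiplication is a fixed integer bilinear map. So by
Theorem~\ref{thm:closure} these functions are closed under conjugation,
products of two factors, and sums of polynomially many terms.

Let $u$ be $s$ times the product of the polynomially many denominators
$b_l(x,i,j,i',j')$ and $d_l(x,i',j')$ that occur for the input $x$, and let
$h=u^2$. Each summand of an entry of $uA_{i,j}$ or $u\rho$ is a constant
$s\alpha_l$ times the product of one numerator and all the other denominators.
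These matrices thus have entries in $\mathcal{O}$ and are given by GapL. In
particular,
\[
hF_i(X)=\sum_j(uA_{i,j})\,X\,(uA_{i,j})^\dagger
\]
defines a $\Z$-linear map from $\mathcal{O}^{p\times p}$ to itself.

The matrices having a single nonzero entry, equal to one of the $\omega_l$,
form a $\Z$-basis $X_1,\ldots,X_N$ of $\mathcal{O}^{p\times p}$. In this basis
let $T$ be the matrix of $hF_0$, and let $v$ be the coordinate vector of
$h\rho$. Define $w_1,\ldots,w_r$ by
\[
\tr\bigl(hF_1(X_\nu)\bigr)=\sum_{l=1}^r w_l[\nu]\,\omega_l
\qquad(1\leq\nu\leq N).
\]
All of these are given by GapL, by the closure properties just noted. The
vector $T^tv$ holds the coordinates of $h^{t+1}F_0^{\,t}(\rho)$, so
\eqref{eq:pi} gives $\sum_l\omega_l\,w_l\tp T^tv=h^{t+2}\pi_t$. Take real
parts, and put $\gamma_l=\operatorname{Re}\omega_l$.
\end{proof}

Now set $\gamma_0=\beta$. With $y$ an indeterminate, let
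\[
M(y)=h(y+1)I-yT,\qquad\Delta(y)=\det M(y),
\]
and define integer polynomials
\begin{equation}
\label{eq:fl}
f_0(y)=-h\,\Delta(y)^2,\qquad
f_l(y)=-y\,\Delta(y)\det\begin{pmatrix}M(y)&v\\ w_l\tp&0\end{pmatrix}
\quad(1\leq l\leq r).
\end{equation}

\begin{lemma}
\label{lem:polynomial}
$P(1)>\beta$ if and only if $f=\sum_{l=0}^r\gamma_lf_l$ has a positive leading
coefficient.
\end{lemma}

\begin{proof}
Write $z=y/(y+1)$. We claim that
\begin{equation}
\label{eq:identity}
f(y)=h\,\Delta(y)^2\,\bigl(P(z)-\beta\bigr)\qquad\text{for all }y>-1/2 .
\end{equation}
For $y$ near $0$ the matrix $M(y)=h(y+1)\bigl(I-(z/h)T\bigr)$ is invertible,
and the Schur complement formula and the geometric series give, for $l\geq1$,
\[
f_l(y)=\Delta(y)^2\,y\,w_l\tp M(y)^{-1}v
=\Delta(y)^2\sum_{t\geq0}(z/h)^{t+1}\,w_l\tp T^tv .
\]
By Lemma~\ref{lem:matrix}, $\sum_{l\geq1}\gamma_lf_l(y)=h\Delta(y)^2P(z)$.
Adding $\beta f_0(y)$ proves \eqref{eq:identity} near $0$. On the interval
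$y>-1/2$ we have $|z|<1$, so both sides of \eqref{eq:identity} are analytic
there, and they agree throughout.

Since $\Delta(0)=h^N\neq0$, the polynomial $\Delta$ has finitely many zeros.
For all large $y$, therefore, $P(z)-\beta$ has the sign of $f(y)$, which is the
sign of the leading coefficient of $f$. As $y\to\infty$, the value $P(z)$ is
nondecreasing and tends to $P(1)$. So it exceeds $\beta$ for all large $y$ if
$P(1)>\beta$, and for no $y\geq0$ if $P(1)\leq\beta$.
\end{proof}

The matrix $T/h$ may have eigenvalues outside the unit disc, because it also
encodes the algebraic conjugates of $F_0$. This does no harm, since the
geometric series was used only near $y=0$. Note also that the tie
$P(1)=\beta$ required no separate argument.


\subsection{Finishing the proof}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrices in \eqref{eq:fl} have polynomial dimension, and each entry is a
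polynomial in $y$ of degree at most~1 whose coefficients are given by GapL.
Since $\|\cdot\|$ is subadditive and submultiplicative, any square matrix $B$
of polynomials satisfies $\|\det B\|\leq\prod_i\sum_j\|B[i,j]\|$. Hence there
is an integer polynomial $n=n(|x|)\geq1$ with $\|f_l\|\leq2^n$ for all $l$.

Let $g_0,\ldots,g_r$ and $C$ be supplied by Theorem~\ref{thm:sign} for the
fixed numbers $\gamma_0,\ldots,\gamma_r$. Put $m=Cn$ and
\[
G(x)=\sum_{l=0}^r g_l(1^m)\,f_l(2^m).
\]
At $y=2^m$ the matrices in \eqref{eq:fl} are integer matrices given by GapL,
so $G\in\GapL$ by Theorems~\ref{thm:closure} and~\ref{thm:det}. By
Theorem~\ref{thm:sign} and Lemma~\ref{lem:polynomial}, $G(x)>0$ exactly when
$P(1)>\beta$. Theorem~\ref{thm:PL} now places the language in $\PL$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AdlemanDH97}
L.~Adleman, J.~DeMarrais, and M.-D.~Huang.
Quantum computability.
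\emph{SIAM Journal on Computing}, 26(5):1524--1540, 1997.

\bibitem{AllenderAM03}
E.~Allender, V.~Arvind, and M.~Mahajan.
Arithmetic complexity, Kleene closure, and formal power series.
\emph{Theory of Computing Systems}, 36(4):303--328, 2003.

\bibitem{AllenderO96}
E.~Allender and M.~Ogihara.
Relationships among PL, \#L, and the determinant.
\emph{RAIRO Theoretical Informatics and Applications}, 30:1--21, 1996.

\bibitem{BenDaniel26}
S.~Ben Daniel.
Randomized, quantum and postselected multitape time in deterministic space
$t/\sqrt{\log t}$.
arXiv:2611.01884, 2026.

\bibitem{Blackwell62}
D.~Blackwell.
Discrete dynamic programming.
\emph{Annals of Mathematical Statistics}, 33(2):719--726, 1962.

\bibitem{BorodinCP83}
A.~Borodin, S.~Cook, and N.~Pippenger.
Parallel computation for well-endowed rings and space-bounded probabilistic
machines.
\emph{Information and Control}, 58:113--136, 1983.

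\bibitem{FeffermanR21}
B.~Fefferman and Z.~Remscrim.
Eliminating intermediate measurements in space-bounded quantum computation.
In \emph{Proceedings of STOC}, 2021. arXiv:2006.03530.

\bibitem{FrankT87}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial
optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{Jerabek12}
E.~Je\v{r}\'abek.
Root finding with threshold circuits.
\emph{Theoretical Computer Science}, 462:59--69, 2012. arXiv:1112.3925.

\bibitem{Jung85}
H.~Jung.
On probabilistic time and space.
In \emph{Proceedings of ICALP}, LNCS 194, pages 310--317, 1985.

\bibitem{LeGallNY21}
F.~Le~Gall, H.~Nishimura, and A.~Yakary{\i}lmaz.
Quantum logarithmic space and post-selection.
arXiv:2105.02681, 2021.

\bibitem{Marcus77}
D.~A. Marcus.
\emph{Number Fields}.
Springer, 1977.

\bibitem{Watrous99a}
J.~Watrous.
Space-bounded quantum complexity.
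\emph{Journal of Computer and System Sciences}, 59(2):281--326, 1999.

\bibitem{Watrous99b}
J.~Watrous.
On quantum and classical space-bounded processes with algebraic transition
amplitudes.
In \emph{Proceedings of FOCS}, 1999. arXiv:cs/9911008.

\bibitem{Watrous03}
J.~Watrous.
On the complexity of simulating space-bounded quantum computations.
\emph{Computational Complexity}, 12:48--84, 2003.

\end{thebibliography}

\end{document}
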